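\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\s}{\mathcal S}
\newcommand{\mcal}{\mathcal M}
\newcommand{\T}{[0,T]}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Existence and uniqueness of solution to linearly growing BSDEs:\\ the exact integrability condition and the optimal uniqueness class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
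\maketitle

\begin{abstract}
In \cite{FH}, a scalar backward stochastic differential equation (BSDE) whose generator grows like $\gamma|z|$ is solved for $L\exp(\gamma\sqrt{2T\log(1+L)})$-integrable data, with uniqueness in a class of the same type. In this note, we replace both conditions by necessary and sufficient ones. For existence, it is enough that the data be integrable under each Girsanov measure with drift bounded by $\gamma$, and this is necessary for the generator $\gamma|z|$. The uniform integrability over these measures, assumed in \cite{RTY}, turns out to be automatic. For uniqueness, we prove that Lipschitz BSDEs have at most one solution with $|Y|\exp(h(\log^+|Y|))$ in class (D) if and only if $\int_1^\infty h(r)^2r^{-2}\dd r=+\infty$. For monotone and Lipschitz generators the results hold in every dimension.
\end{abstract}

\section{Introduction}

Throughout, $d,k\geq1$ are integers and $T>0$, $\beta\geq0$, $\gamma>0$ are constants. We work on a complete probability space $(\Omega,\F,\p)$ carrying a $d$-dimensional Brownian motion $B$, with augmented natural filtration $(\F_t)_{t\in\T}$ and $\F=\F_T$. Vectors and matrices have the Euclidean norm, and $\Sigma_T$ is the set of stopping times with values in $\T$. A process $X$ is of class (D) if $\{|X_\tau|:\tau\in\Sigma_T\}$ is uniformly integrable. We write $\s^2$ for the continuous adapted processes with $\E[\sup_t|Y_t|^2]<+\infty$, and $\mcal^2$ for the progressively measurable processes with $\E[\int_0^T|Z_t|^2\dd t]<+\infty$.

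Let $\A$ be the set of progressively measurable $\R^d$-valued processes $q$ with $|q|\leq\gamma$. For $q\in\A$, put
$$
D^q_t:=\exp\Big(\int_0^tq_s\cdot\dd B_s-\frac12\int_0^t|q_s|^2\dd s\Big),\qquad \dd\p^q:=D^q_T\,\dd\p,
$$
and let $\E^q$ be the expectation under $\p^q$. Recall that $\E[(D^q_T)^p]\leq e^{p(p-1)\gamma^2T/2}$ for $p\geq1$. For a random variable $\eta\geq0$, set $\EE[\eta]:=\sup_{q\in\A}\E^q[\eta]$. Finally, $\D$ denotes the space of continuous adapted processes which are of class (D) under each $\p^q$, $q\in\A$. It contains $\s^2$.

Our object is the equation
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\,\dd B_s,\qquad t\in\T,
\end{equation}
denoted by BSDE$(\xi,g)$. The terminal value $\xi$ is an $\R^k$-valued random variable, and the generator $g:\Omega\times\T\times\R^k\times\R^{k\times d}\to\R^k$ is progressively measurable for fixed $(y,z)$ and continuous in $(y,z)$. A solution is a progressively measurable pair $(Y,Z)$ such that, almost surely, $Y$ is continuous, $\int_0^T(|Z_t|^2+|g(t,Y_t,Z_t)|)\dd t<+\infty$ and \eqref{eq:bsde} holds. When $k=1$ we regard $z$ as a vector of $\R^d$. Put $g_0:=g(\cdot,0,0)$.

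We use two assumptions, in which the inequalities hold $\dd\p\times\dd t$-a.e.\ for all values of the variables. The first is a one-sided linear growth condition. The second is a monotonicity condition, satisfied by all uniformly Lipschitz generators.
\begin{itemize}
\item[(H1)] $k=1$, and there are a progressively measurable process $f\geq0$ and a continuous nondecreasing function $H$ with $H(0)=0$ such that
$$
\sgn(y)g(t,y,z)\leq f_t+\beta|y|+\gamma|z|,\qquad |g(t,y,z)|\leq f_t+H(|y|)+\gamma|z|.
$$
\item[(H2)] $k\geq1$, $\E[\int_0^T\sup_{|y|\leq r}|g(t,y,0)-g_0(t)|\dd t]<+\infty$ for every $r>0$, and
$$
\langle y-y',g(t,y,z)-g(t,y',z)\rangle\leq\beta|y-y'|^2,\qquad |g(t,y,z)-g(t,y,z')|\leq\gamma|z-z'|.
$$
In this case we put $f:=|g_0|$.
\end{itemize}
Under either assumption,
\begin{equation}\label{eq:growth}
\langle y,g(t,y,z)\rangle\leq|y|\,(f_t+\beta|y|+\gamma|z|).
\end{equation}
The size of the data is measured by $\eta:=|\xi|+\int_0^Tf_t\,\dd t$.

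The case $\eta\in L^p$ with $p>1$ is classical, see \cite{PP,BDHPS}. To go below it, Hu and Tang \cite{HT} introduced the function
$$
\psi(x,\mu):=x\exp\big(\mu\sqrt{2\log(1+x)}\big),\qquad x,\mu\geq0.
$$
They showed that $\psi(\cdot,\mu)$-integrability of the data gives existence for scalar equations if $\mu>\gamma\sqrt T$, and does not if $\mu<\gamma\sqrt T$. Buckdahn, Hu and Tang \cite{BHT} proved uniqueness among the solutions with $\psi(|Y|,c)$ of class (D) for some $c>0$. Fan and Hu \cite{FH} settled the critical value $\mu=\gamma\sqrt T$, with uniqueness when $\psi(|Y_t|,\gamma\sqrt t)$ is of class (D). O, Kim and Pak \cite{OKP} and Fan, Hu and Tang \cite{FHT} relaxed the regularity of the generator. The latter paper also allows the class $\psi(|Y_t|,\mu_t)$ for any continuous strictly increasing $\mu$ with $\mu_0=0$. A survey is given in \cite{FHTsurvey}.

Two earlier results use the measures $\p^q$ instead of $\psi$, and they are the closest to our existence theorem. For a generator $\alpha_t+\beta y+\gamma|z|$ and $\xi\geq0$, Theorem 2.1 of \cite{HT} says that a nonnegative solution exists exactly when the process $\esssup_q\E^q[\xi|\F_t]$ has a locally bounded majorant. Ren, Touzi and Yang \cite{RTY} proved well-posedness for Lipschitz generators under the uniform integrability assumption
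\begin{equation}\label{eq:RTY}
\lim_{n\to\infty}\EE\Big[|\xi|\one_{|\xi|\geq n}+\int_0^T|g_0(t)|\one_{|g_0(t)|\geq n}\dd t\Big]=0.
\end{equation}
They indicate that their argument extends to systems. They also point out that, for a nonlinear expectation, a condition such as \eqref{eq:RTY} does not in general follow from integrability.

In this note, we first show that neither the local bound nor the uniform integrability has to be assumed. It suffices that
\begin{equation}\label{eq:I}
\E^q[\eta]<+\infty\quad\text{for each }q\in\A.\tag{I}
\end{equation}
This only asks that the \emph{linear} equations with generators $f_t+q_t\cdot z$ be solvable one at a time, and it is necessary; see Theorem \ref{thm:main}. Second, we determine the uniqueness classes that are defined by integrability under $\p$; see Theorem \ref{thm:class}. The threshold lies strictly below all the classes above. For instance, for the function which behaves at infinity like
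$$
x\exp\Big(\frac{\sqrt{\log x}}{(\log\log x)^{\alpha}}\Big),
$$
uniqueness holds if $\alpha\leq1/2$ and fails if $\alpha>1/2$. Third, Theorem \ref{thm:explicit} makes \eqref{eq:I} explicit for Markovian data. It also shows that the condition of \cite{FH} is exactly the part of \eqref{eq:I} that can be read from the law of $\eta$, while every integrable law occurs under \eqref{eq:I}.

For the existence, the new point is a domination property of the densities. Given $q^1,q^2,\dots\in\A$, convexity provides one density which dominates a multiple of each $\lambda_iD^{q^i}_T$ when $\sum_i\lambda_i<+\infty$. We observe that $\sum_i\lambda_i^2<+\infty$ is enough. Taking $\lambda_i$ proportional to $1/i$ gives a dominated convergence theorem for $\EE$, and in particular \eqref{eq:I} implies \eqref{eq:RTY}. After that we can use the truncation scheme of \cite{BDHPS,RTY} under (H2), and the localization of Briand and Hu \cite{BH} under (H1).

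For the uniqueness, we do not cut $\T$ into deterministic pieces as in \cite{BHT,FH,FHT}. We follow the difference of two solutions in the clock given by the quadratic variation of its logarithm. In this clock the effect of the drift is the primitive of a square-integrable function, and Hardy's inequality yields a stopping time at which this effect is small. The resulting integral test is reminiscent of T\"acklind's criterion \cite{Ta} for the heat equation.

Numbered statements from \cite{FH,FHT,HT} are quoted from the arXiv versions.

\section{Existence and uniqueness}

Put $a:=\beta+\gamma^2/2$. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $g$ satisfy (H1) or (H2).
\begin{itemize}
\item[(i)] If \eqref{eq:I} holds, then $\EE[\eta]<+\infty$ and BSDE$(\xi,g)$ has a solution $(Y,Z)$ with $Y\in\D$. Every such solution satisfies
\begin{equation}\label{eq:est}
|Y_t|\leq e^{aT}\esssup_{q\in\A}\E^q\Big[|\xi|+\int_t^Tf_s\dd s\,\Big|\,\F_t\Big],\qquad t\in\T.
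\end{equation}
\item[(ii)] Under (H2), there is at most one solution with $Y\in\D$.
\item[(iii)] The following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{eq:I} holds;
\item[(b)] the scalar BSDE$(|\xi|,f_t+\gamma|z|)$ has a solution with $Y\geq0$;
\item[(c)] for each $q\in\A$, the scalar BSDE$(|\xi|,f_t+q_t\cdot z)$ has a solution with $Y\geq0$.
\end{itemize}
\end{itemize}
\end{thm}

The proof rests on two lemmas and a proposition. We begin with the domination property.

\begin{lem}\label{lem:dom}
Let $q^i\in\A$ and $\lambda_i>0$, $i\geq1$, with $\sum_i\lambda_i^2=1$. There is $q\in\A$ such that
$$
\lambda_iD^{q^i}_T\leq e^{\gamma^2T/2}D^q_T\qquad\text{for all }i\geq1.
$$
\end{lem}

\begin{proof}
Put $L^i:=\lambda_i^2(D^{q^i})^2$, so that $\dd L^i_t=L^i_t(2q^i_t\cdot\dd B_t+|q^i_t|^2\dd t)$. By Doob's inequality the $\s^2$-norm of $L^i$ is at most $C\lambda_i^2$, with $C$ independent of $i$. Hence $L:=\sum_iL^i$ converges in $\s^2$, is positive, starts from $1$, and the equations can be summed:
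$$
\dd L_t=L_t(2q_t\cdot\dd B_t+r_t\dd t),\qquad q:=\sum_i\frac{L^i}{L}q^i,\qquad r:=\sum_i\frac{L^i}{L}|q^i|^2.
$$
These are convex combinations, so $q\in\A$ and $r\leq\gamma^2$. Solving the linear equation gives
$$
L^i_T\leq L_T=(D^q_T)^2\exp\Big(\int_0^T(r_t-|q_t|^2)\dd t\Big)\leq e^{\gamma^2T}(D^q_T)^2.\qedhere
$$
\end{proof}

\begin{pro}\label{pro:dct}
Let $\eta\geq0$ be any random variable satisfying \eqref{eq:I}. Then $\EE[\eta]<+\infty$. Moreover, if $0\leq\eta_n\leq\eta$ and $\eta_n\to0$ almost surely, then $\EE[\eta_n]\to0$.
\end{pro}

\begin{proof}
We claim that $\EE[(\eta-c)^+]\to0$ as $c\to+\infty$. Otherwise, by monotonicity, there is $\varepsilon>0$ such that $\EE[(\eta-c)^+]>\varepsilon$ for all $c\geq0$. Start from $c_1:=0$. Given $c_i$, choose $q^i\in\A$ with $\E^{q^i}[(\eta-c_i)^+]>\varepsilon$. By monotone convergence, choose $c_{i+1}>c_i$ such that
$$
\chi_i:=\eta\wedge c_{i+1}-\eta\wedge c_i\quad\text{satisfies}\quad\E^{q^i}[\chi_i]>\varepsilon.
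$$
Note that $\chi_i\geq0$ and $\sum_i\chi_i\leq\eta$. Let $q$ be given by Lemma \ref{lem:dom} for $\lambda_i:=\sqrt6/(\pi i)$. Then
$$
e^{\gamma^2T/2}\,\E^q[\eta]\geq\sum_i\lambda_i\E^{q^i}[\chi_i]\geq\varepsilon\sum_i\lambda_i=+\infty,
$$
which contradicts \eqref{eq:I}. The claim is proved.

It follows that $\EE[\eta]\leq c+\EE[(\eta-c)^+]<+\infty$ for large $c$. By the Cauchy--Schwarz inequality,
$$
\EE[\eta_n]\leq e^{\gamma^2T/2}\,\E[(\eta_n\wedge c)^2]^{1/2}+\EE[(\eta-c)^+].
$$
We conclude by letting $n\to\infty$ and then $c\to+\infty$.
\end{proof}

A real process $S$ will be called a \emph{$\gamma$-subsolution} if
\begin{equation}\label{eq:sub}
\dd S_t=\zeta_t\cdot\dd B_t-\gamma|\zeta_t|\dd t+\dd K_t,
\end{equation}
where $S$ is continuous and adapted, $\zeta$ is progressively measurable with $\int_0^T|\zeta_t|^2\dd t<+\infty$, and $K$ is continuous, adapted and nondecreasing. By Girsanov's theorem, $S$ is then a local submartingale under $\p^q$ for $q:=\gamma\zeta|\zeta|^{-1}\one_{\zeta\neq0}$. Positive multiples of $S$ are $\gamma$-subsolutions, and so is $S^+$ by Tanaka's formula. By the triangle inequality, so is $S-U$ whenever $\dd U_t=V_t\cdot\dd B_t-\gamma|V_t|\dd t$.

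\begin{lem}\label{lem:norm}
Let $Y$ be an $\R^k$-valued It\^o process, $\dd Y_t=-G_t\dd t+Z_t\dd B_t$, and let $\alpha\geq0$ be progressively measurable with $\int_0^T\alpha_t\dd t<+\infty$. Assume that
$$
\langle Y_t,G_t\rangle\leq|Y_t|\,(\alpha_t+\beta|Y_t|+\gamma|Z_t|).
$$
Then $S_t:=e^{at}|Y_t|+\int_0^te^{as}\alpha_s\dd s$ is a $\gamma$-subsolution. If moreover $Y\in\D$ and $\int_0^T\alpha_t\dd t$ satisfies \eqref{eq:I}, there is $q\in\A$ such that
\begin{equation}\label{eq:cond}
|Y_\tau|\leq e^{aT}\,\E^q\Big[|Y_T|+\int_\tau^T\alpha_s\dd s\,\Big|\,\F_\tau\Big],\qquad\tau\in\Sigma_T,
\end{equation}
and we have
\begin{equation}\label{eq:norm}
\sup_{\tau\in\Sigma_T}\EE[|Y_\tau|]\leq e^{aT}\,\EE\Big[|Y_T|+\int_0^T\alpha_s\dd s\Big].
\end{equation}
When $k=1$, the constant $a$ can be replaced by $\beta$.
\end{lem}

\begin{proof}
Let $\hat Y:=Y|Y|^{-1}\one_{Y\neq0}$, $\zeta:=Z^\top\hat Y$ and $m:=(|Z|^2-|\zeta|^2)^{1/2}$. The It\^o--Tanaka formula for the Euclidean norm \cite[Lemma 2.2, $p=1$]{BDHPS} states that
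$$
\dd|Y_t|=\zeta_t\cdot\dd B_t+\Big(-\langle\hat Y_t,G_t\rangle+\one_{Y_t\neq0}\frac{m_t^2}{2|Y_t|}\Big)\dd t+\dd\ell_t,
$$
with $\ell$ continuous and nondecreasing. We have $|Z|\leq|\zeta|+m$, and on $\{Y\neq0\}$
$$
\gamma m\leq\frac{m^2}{2|Y|}+\frac{\gamma^2}{2}|Y|.
$$
Hence the coefficient of $\dd t$ is at least $-\alpha-a|Y|-\gamma|\zeta|$. This is also true on $\{Y=0\}$, where the coefficient vanishes. So $S$ satisfies \eqref{eq:sub} with $e^{at}\zeta_t$ in place of $\zeta_t$. If $k=1$, then $m=0$ on $\{Y\neq0\}$ and the term $\gamma^2/2$ is not needed.

Under the additional assumptions, $S$ is a local submartingale of class (D) under some $\p^q$. Thus $S_\tau\leq\E^q[S_T|\F_\tau]$, which gives \eqref{eq:cond}. Given $q'\in\A$, the process $q'':=q'\one_{[0,\tau]}+q\one_{(\tau,T]}$ is in $\A$, and $\E^{q'}[\E^q[\,\cdot\,|\F_\tau]]=\E^{q''}[\,\cdot\,]$. This gives \eqref{eq:norm}.
\end{proof}

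We can now prove the theorem.

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
Assume \eqref{eq:I}. Proposition \ref{pro:dct} gives $\EE[\eta]<+\infty$. The estimate \eqref{eq:est} follows from \eqref{eq:growth} and \eqref{eq:cond}. It remains to construct a solution.

\emph{Step 1: $g$ satisfies (H2).} Put $\xi^n:=\xi\one_{|\xi|\leq n}$, $g^n_0:=g_0\one_{|g_0|\leq n}$ and $g^n:=g-g_0+g^n_0$. By \cite[Theorem 4.2]{BDHPS}, a BSDE satisfying (H2) with $\eta\in L^2$ has a solution in $\s^2\times\mcal^2$. Let $(Y^n,Z^n)$ be such a solution of BSDE$(\xi^n,g^n)$. Proposition \ref{pro:dct} shows that
$$
\varepsilon_n:=\EE\Big[|\xi-\xi^n|+\int_0^T|g_0-g^n_0|\dd t\Big]\longrightarrow0.
$$
The pair $(\delta Y,\delta Z):=(Y^n-Y^m,Z^n-Z^m)$ satisfies the assumptions of Lemma \ref{lem:norm} with $\alpha:=|g^n_0-g^m_0|$. Therefore
\begin{equation}\label{eq:cauchy}
\sup_{\tau\in\Sigma_T}\EE[|\delta Y_\tau|]\leq e^{aT}(\varepsilon_n+\varepsilon_m).
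\end{equation}
For $x>0$, let $\sigma:=T\wedge\inf\{t:|\delta Y_t|+\int_0^t\alpha_s\dd s\geq x\}$. Since $\p=\p^0$, \eqref{eq:cauchy} and Markov's inequality give
$$
\p\Big(\sup_t|\delta Y_t|>x\Big)\leq\p(\sigma<T)\leq(e^{aT}+1)(\varepsilon_n+\varepsilon_m)/x.
$$
Next, we apply It\^o's formula to $|\delta Y|^2$ on $[0,\sigma]$ and use $2\gamma|\delta Y||\delta Z|\leq2\gamma^2|\delta Y|^2+\frac12|\delta Z|^2$. We obtain
$$
\frac12\,\E\Big[\int_0^\sigma|\delta Z_t|^2\dd t\Big]\leq\big(3+2(\beta+\gamma^2)T\big)x^2.
$$
As $x$ is arbitrary, $(Y^n,Z^n)$ is a Cauchy sequence in probability in $C(\T)\times L^2(0,T)$. Along a subsequence it converges almost surely to a progressively measurable pair $(Y,Z)$, and the stochastic integrals converge uniformly in probability. Moreover,
$$
|g^n(t,Y^n_t,Z^n_t)-g(t,Y_t,Z_t)|\leq|g^n_0-g_0|(t)+\gamma|Z^n_t-Z_t|+|g(t,Y^n_t,Z_t)-g(t,Y_t,Z_t)|.
$$
Along the subsequence, the last term tends to $0$. It is bounded by $2\gamma|Z_t|+2\sup_{|y|\leq r}|g(t,y,0)-g_0(t)|$, where $r=r(\omega)$ bounds the paths of the $Y^n$. By dominated convergence, $(Y,Z)$ solves BSDE$(\xi,g)$. Finally, Fatou's lemma in \eqref{eq:cauchy} gives $\sup_\tau\EE[|Y_\tau-Y^n_\tau|]\leq e^{aT}\varepsilon_n$. Since $Y^n\in\D$, we get $Y\in\D$.

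\emph{Step 2: a dominating process.} By Step 1, the scalar BSDE$(\eta,\gamma|z|)$ has a solution $(U,V)$ with $U\in\D$. Under each $\p^q$, the process $U$ is a local supermartingale of class (D). Hence
\begin{equation}\label{eq:U}
U_t\geq\E^q[\eta|\F_t]\geq\int_0^tf_s\dd s,\qquad t\in\T,\ q\in\A.
\end{equation}

\emph{Step 3: $g$ satisfies (H1).} We use the localization procedure of \cite{BH} in the form of \cite[Proposition 2.1]{FHT}, which reads as follows. Suppose that $|g|\leq\tilde f_t+H(|y|)+c|z|^2$ with $\int_0^T\tilde f_t\dd t<+\infty$ almost surely. Let $(Y^{n,p},Z^{n,p})$ be the minimal bounded solution of BSDE$(\xi^+\wedge n-\xi^-\wedge p,\ g^+\wedge n-g^-\wedge p)$. If all the $|Y^{n,p}|$ are bounded by one continuous adapted process, then $Y:=\inf_p\sup_nY^{n,p}$ is the first component of a solution of BSDE$(\xi,g)$.

The growth condition holds under (H1), with $\tilde f=f+\gamma$ and $c=\gamma$. The truncated generators still satisfy \eqref{eq:growth}, so \eqref{eq:cond} and \eqref{eq:U} give $|Y^{n,p}|\leq e^{aT}U$. Thus we obtain a solution with $|Y|\leq e^{aT}U$, and $Y\in\D$.
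\end{proof}

\begin{proof}[Proof of the uniqueness and necessity parts of Theorem \ref{thm:main}]
Under (H2), the difference of two solutions in $\D$ satisfies Lemma \ref{lem:norm} with $\alpha=0$ and terminal value $0$. So the first components coincide, and then so do the second ones. This is (ii).

Assume (a). The equations in (b) and (c) have solutions with $Y\in\D$, by (i). In each case $Y+\int_0^\cdot f_s\dd s$ is a martingale under a suitable $\p^q$, so that $Y_t=\E^q[|\xi|+\int_t^Tf_s\dd s|\F_t]\geq0$.

Conversely, fix $q\in\A$. Let $Y\geq0$ solve the equation in (b), or the equation in (c) for this $q$. Then $Y+\int_0^\cdot f_s\dd s$ is a nonnegative local supermartingale under $\p^q$. Hence $\E^q[\eta]\leq Y_0$, which is a finite constant.
\end{proof}

\begin{rmk}
By Proposition \ref{pro:dct}, condition \eqref{eq:I} with $f=|g_0|$ is equivalent to \eqref{eq:RTY}. Thus the sufficient condition of \cite{RTY} is also necessary, in the sense of Theorem \ref{thm:main} (iii). This necessity concerns the class of all generators with given $(f,\gamma)$. A particular generator may of course need less, for instance if it is sublinear in $z$ \cite{BDHPS}.
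\end{rmk}

\section{The optimal uniqueness class}

For a continuous nondecreasing function $h:[0,+\infty)\to[0,+\infty)$, define
$$
\Phi_h(x):=x\exp\big(h(\log^+x)\big),\qquad x\geq0.
$$
We consider the solutions which satisfy
\begin{equation}\label{eq:class}
\sup_{\tau\in\Sigma_T}\E[\Phi_h(|Y_\tau|)]<+\infty,
\end{equation}
and the condition
\begin{equation}\label{eq:div}
\int_1^\infty\frac{h(r)^2}{r^2}\,\dd r=+\infty.
\end{equation}
Our second main result is the following dichotomy, which does not depend on $\beta$, $\gamma$, $T$, $d$ or $k$.

\begin{thm}\label{thm:class}
Let $h$ be as above.
\begin{itemize}
\item[(i)] Assume \eqref{eq:div}. If $g$ satisfies (H2), then for every $\xi$, BSDE$(\xi,g)$ has at most one solution satisfying \eqref{eq:class}. If $g$ satisfies (H1) or (H2) and \eqref{eq:I} holds, then every solution satisfying \eqref{eq:class} has $Y\in\D$.
\item[(ii)] Assume that \eqref{eq:div} fails, and let $z^1$ be the first coordinate of $z$. Then the scalar linear BSDE$(0,\gamma z^1)$ has, besides the zero solution, a solution with
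$$
Y\geq0,\qquad Y_0=1,\qquad \E\Big[\sup_{t\in\T}\Phi_h(Y_t)\Big]<+\infty.
$$
The same pair solves BSDE$(0,\gamma|z|)$.
\end{itemize}
\end{thm}

The example in the introduction corresponds to $h(r)=\sqrt r\,(\log(e+r))^{-\alpha}$ with $\alpha\in[0,1]$. Taking $h(r)=p\log(1+r)$ in (ii), we see that uniqueness fails even among the solutions with $\sup_t|Y_t|\in L(\log L)^p$, and a fortiori in class (D). Adding zero components gives the same counterexample for $k>1$.

Part (i) comes from the following maximum principle.

\begin{pro}\label{pro:max}
Assume \eqref{eq:div} and let $t_0\in[0,T)$. Let $X$ be a nonnegative $\gamma$-subsolution with $X_T=0$. If $\E[\Phi_h(X_\tau)]$ is bounded over the stopping times $\tau$ with values in $[t_0,T]$, then $X=0$ on $[t_0,T]$.
\end{pro}

\begin{proof}
It is enough to show that $X_{t_0}=0$, since the assumptions remain true when $t_0$ is increased. Suppose that $A:=\{X_{t_0}\geq\delta\}$ has positive probability for some $\delta>0$. We work under $\p(\,\cdot\,|A)$, whose expectation is denoted by $\E_A$. Under this measure $B$ is still a Brownian motion after time $t_0$.

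\emph{Step 1: the clock.} Let $\sigma:=\inf\{t\geq t_0:X_t=0\}\leq T$, and let $\zeta$ be as in \eqref{eq:sub}. For $t\in[t_0,\sigma)$, put $\theta_t:=\zeta_t/X_t$ and
$$
I_t:=\int_{t_0}^t\theta_s\cdot\dd B_s,\qquad V_t:=\int_{t_0}^t|\theta_s|^2\dd s,\qquad\Theta_t:=\int_{t_0}^t|\theta_s|\dd s\leq\sqrt{TV_t}.
$$
It\^o's formula gives
\begin{equation}\label{eq:log}
\log X_t\geq\log\delta+I_t-\tfrac12V_t-\gamma\Theta_t,\qquad t\in[t_0,\sigma).
\end{equation}
As $t\uparrow\sigma$, the left side tends to $-\infty$. On $\{V_{\sigma-}<+\infty\}$ the right side has a finite limit. Hence $V_{\sigma-}=+\infty$ almost surely. So for every $v\geq0$, the time $\sigma_v:=\inf\{t:V_t>v\}$ satisfies $\sigma_v<\sigma$ and $V_{\sigma_v}=v$.

\emph{Step 2: Hardy's inequality.} Put $u(v):=|\theta_{\sigma_v}|^{-1}$ if $\theta_{\sigma_v}\neq0$, and $u(v):=0$ otherwise. The change of variable $v=V_t$ gives
$$
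\Theta_{\sigma_v}=\int_0^vu(w)\dd w,\qquad\int_0^\infty u(v)^2\dd v=\int_{t_0}^\sigma\one_{\theta_t\neq0}\,\dd t\leq T.
$$
By Hardy's inequality, almost surely,
\begin{equation}\label{eq:hardy}
\int_0^\infty\frac{\Theta_{\sigma_v}^2}{v^2}\,\dd v\leq4T.
\end{equation}
Fix $m\geq1$. By \eqref{eq:div}, there is a constant $n>m$ with $\int_m^nh(v/4)^2v^{-2}\dd v>16\gamma^2T$. In view of \eqref{eq:hardy}, the inequality $2\gamma\Theta_{\sigma_v}>h(v/4)$ cannot hold for all $v\in[m,n]$. Therefore the stopping time
$$
\tau:=\inf\{t\in[t_0,\sigma):\ V_t\geq m\ \text{ and }\ 2\gamma\Theta_t\leq h(V_t/4)\}
$$
is at most $\sigma_n$. By continuity,
\begin{equation}\label{eq:tau}
m\leq V_\tau\leq n,\qquad\gamma\Theta_\tau\leq\tfrac12h(V_\tau/4).
\end{equation}
Outside $A$ we set $\tau:=T$.

\emph{Step 3: a lower bound at time $\tau$.} Let $M:=\exp(I_\tau-V_\tau/2)$ and $\Gamma:=\{I_\tau\geq\frac78V_\tau\}$. Since $V_\tau\leq n$, we have $\E_A[\exp(\lambda I_\tau-\lambda^2V_\tau/2)]=1$ for every real $\lambda$. On the complement of $\Gamma$,
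$$
M\leq\exp\Big(\frac78I_\tau-\frac{49}{128}V_\tau\Big)e^{-V_\tau/128}.
$$
Consequently $\E_A[M\one_\Gamma]\geq1-e^{-m/128}$. On $\Gamma$, \eqref{eq:log} gives
$$
\log X_\tau\geq\log\delta+\tfrac38V_\tau-\gamma\sqrt{TV_\tau}\geq\tfrac14V_\tau,
$$
provided that $m$ exceeds a constant depending only on $(\delta,\gamma,T)$. By \eqref{eq:log} and \eqref{eq:tau}, we also have $X_\tau\geq\delta M\exp(-\frac12h(V_\tau/4))$. Thus, for large $m$,
$$
\E_A[\Phi_h(X_\tau)]\geq\delta\,\E_A\Big[M\one_\Gamma\exp\big(\tfrac12h(V_\tau/4)\big)\Big]\geq\delta\,(1-e^{-m/128})\,e^{h(m/4)/2}.
$$
Condition \eqref{eq:div} forces $h$ to be unbounded, so the right side tends to $+\infty$ with $m$. This contradicts the bound on $\E[\Phi_h(X_\tau)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} (i)]
Let $g$ satisfy (H2), and let $(Y,Z)$ and $(Y',Z')$ be two solutions satisfying \eqref{eq:class}. By Lemma \ref{lem:norm},
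$$
X_t:=\tfrac12e^{a(t-T)}|Y_t-Y'_t|
$$
is a $\gamma$-subsolution, and $X_T=0$. Since $X\leq|Y|\vee|Y'|$, we have $\Phi_h(X)\leq\Phi_h(|Y|)+\Phi_h(|Y'|)$. Proposition \ref{pro:max} gives $Y=Y'$, and then $Z=Z'$.

For the second assertion, let $U$ be the process in \eqref{eq:U} and put
$$
X_t:=\Big(e^{a(t-T)}|Y_t|+\int_0^te^{a(s-T)}f_s\dd s-U_t\Big)^+.
$$
By \eqref{eq:growth}, Lemma \ref{lem:norm} and the properties listed after \eqref{eq:sub}, $X$ is a $\gamma$-subsolution. We have $X_T=0$ because $U_T=\eta$, and $X\leq|Y|$ by \eqref{eq:U}. Proposition \ref{pro:max} gives $X=0$. Hence $|Y|\leq e^{aT}U$ and $Y\in\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} (ii)]
\emph{Step 1: the clock.} Put $\bar h(r):=h(r+1)+2\log(1+r)$. This function is continuous and nondecreasing, and $\int_1^\infty\bar h(2r)^2r^{-2}\dd r<+\infty$. We can therefore choose $v_0\geq1$ so large that
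$$
u(v):=\frac{\bar h(2(v+v_0))}{\gamma\log2\cdot(v+v_0)},\qquad v\geq0,
$$
satisfies $T':=\int_0^\infty u(v)^2\dd v\leq T$. Let $\Theta(v):=\int_0^vu(w)\dd w$. For $v\geq2v_0$,
\begin{equation}\label{eq:Theta}
\gamma\Theta(v)\geq\frac1{\log2}\int_{v/2}^v\frac{\bar h(2r)}{r}\,\dd r\geq\bar h(v).
\end{equation}
Let $V:[0,T')\to[0,+\infty)$ be the inverse of $v\mapsto\int_0^vu(w)^2\dd w$, and let $\theta_t:=1/u(V_t)$. These functions are deterministic, and
$$
\int_0^t\theta_s^2\dd s=V_t,\qquad\int_0^t\theta_s\dd s=\Theta(V_t).
$$
In particular, the relation $b_{V_t}:=\int_0^t\theta_s\dd B^1_s$ defines a standard Brownian motion $(b_v)_{v\geq0}$.

\emph{Step 2: the solution.} For $t<T'$, define
$$
Y_t:=\exp\big(b_{V_t}-\tfrac12V_t-\gamma\Theta(V_t)\big),\qquad Z_t:=(\theta_tY_t,0,\dots,0),
$$
and put $(Y_t,Z_t):=(0,0)$ for $t\in[T',T]$. Since $b_v/v\to0$ almost surely, $Y_t\to0$ as $t\uparrow T'$, and
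$$
\int_0^T|Z_t|^2\dd t\leq\int_0^\infty e^{2b_v-v}\dd v<+\infty.
$$
By It\^o's formula, $\dd Y_t=-\gamma Z^1_t\dd t+Z_t\cdot\dd B_t$, and $Z^1=|Z|$. So $(Y,Z)$ solves both equations, and $Y_0=1$.

\emph{Step 3: integrability.} Let $Y^*:=\sup_tY_t$, and let $n\geq2v_0$ be an integer. If $Y^*>e^n$, then by \eqref{eq:Theta} one of the following occurs:
$$
b_v-\tfrac v2\geq n\ \text{ for some }v\leq n,\qquad\text{or}\qquad b_v-\tfrac v2\geq n+\bar h(n)\ \text{ for some }v>n.
$$
In the first case $\frac32b_v-\frac98v\geq\frac98n$. The maximal inequality for the martingales $\exp(\frac32b_v-\frac98v)$ and $\exp(b_v-\frac v2)$ gives
$$
\p(Y^*>e^n)\leq e^{-9n/8}+e^{-n-\bar h(n)}.
$$
Therefore, for some constant $C$,
$$
\E[\Phi_h(Y^*)]\leq C+\sum_{n\geq2v_0}e^{n+1+h(n+1)}\p(Y^*>e^n)\leq C+e\sum_{n\geq1}\Big(e^{h(n+1)-n/8}+\frac1{(1+n)^2}\Big).
$$
The series converges, because $h(r)^2/r\leq\int_r^\infty h(s)^2s^{-2}\dd s\to0$ as $r\to+\infty$.
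\end{proof}

\begin{rmk}\label{rmk:local}
In Theorem \ref{thm:class} (i), it is enough to have \eqref{eq:class} on $[t_0,T]$ for each $t_0>0$, with a function $h$ which satisfies \eqref{eq:div} and may depend on $t_0$. Indeed, Proposition \ref{pro:max} gives $X=0$ on $(0,T]$, and $X$ is continuous. Since $\Phi_h\leq\psi(\cdot,\mu)$ for $h(r)=\mu\sqrt{2r}$, this covers the uniqueness classes of \cite{BHT,FH,OKP} and of \cite[Proposition 2.5]{FHT}.
\end{rmk}

\begin{rmk}
For $k=1$, the uniqueness in Theorem \ref{thm:class} (i) also holds for the generators of \cite[Proposition 2.5]{FHT}. Namely, suppose that for $y\neq y'$
$$
\sgn(y-y')\big(g(t,y,z)-g(t,y',z')\big)\leq\rho(|y-y'|)+\kappa(|z-z'|).
$$
Here $\rho$ and $\kappa$ are continuous, nondecreasing, zero at $0$ and bounded by $C(1+x)$, with $\rho>0$ on $(0,+\infty)$ and $\int_{0+}\dd x/\rho(x)=+\infty$.

As in \cite{FHT}, one first bounds the difference $\delta Y$ of two solutions. By Lemma \ref{lem:norm} with $\alpha=2C$ and $\beta=\gamma=C$, the process
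$$
X_t:=\tfrac12e^{-CT}\big(e^{Ct}|\delta Y_t|+2e^{Ct}-2e^{CT}\big)^+\leq\tfrac12|\delta Y_t|
$$
is a $C$-subsolution with $X_T=0$. Proposition \ref{pro:max} gives $X=0$, so $\delta Y$ is bounded. Next, $\kappa(x)\leq nx+\varepsilon_n$ with $\varepsilon_n\to0$. Apply \eqref{eq:cond} with $\beta=0$, $\gamma=n$ and $\alpha=\rho(|\delta Y|)+\varepsilon_n$, and let $n\to\infty$. The function $w(t):=\|\sup_{s\geq t}|\delta Y_s|\|_{L^\infty}$ then satisfies $w(t)\leq\int_t^T\rho(w(s))\dd s$, and $w=0$ by Osgood's lemma.
\end{rmk}

\section{Explicit forms of the integrability condition}

We finally compare \eqref{eq:I} with conditions that involve only $\p$.

\begin{thm}\label{thm:explicit}
Let $\nu$ be a probability measure on $[0,+\infty)$.
\begin{itemize}
\item[(i)] If $|\xi|$ is a Borel function of $B_T$ and $f_t$ is a Borel function of $(t,B_t)$, then \eqref{eq:I} is equivalent to
$$
\E\Big[|\xi|e^{\gamma|B_T|}+\int_0^Tf_t\,e^{\gamma|B_t|}\dd t\Big]<+\infty.
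$$
\item[(ii)] Every random variable with law $\nu$ satisfies \eqref{eq:I} if and only if $\int\psi(x,\gamma\sqrt T)\,\nu(\dd x)<+\infty$.
\item[(iii)] Some random variable with law $\nu$ satisfies \eqref{eq:I} if and only if $\int x\,\nu(\dd x)<+\infty$.
\end{itemize}
\end{thm}

For $d=1$, the necessity of $|\xi|e^{\gamma|B_T|}\in L^1$ was noted in \cite{HT}. The sufficiency in (ii) is a consequence of \cite{FH}. We need the following lemma. Its upper bound is a transition density estimate of a known type, see \cite{QRZ}, and we include a short proof.

\begin{lem}\label{lem:density}
There are $C=C(\gamma,T,d)$ and $q^*\in\A$ such that, for all $t\in(0,T]$ and $q\in\A$,
$$
\E[D^q_t|B_t]\leq Ce^{\gamma|B_t|}\qquad\text{and}\qquad D^{q^*}_t\geq C^{-1}e^{\gamma|B_t|}.
$$
\end{lem}

\begin{proof}
Let $F(x):=\sqrt{1+|x|^2}$, so that $|\nabla F|\leq1$ and $\Delta F\leq d$. Put $q^*_s:=\gamma\nabla F(B_s)$. By It\^o's formula, $\int_0^tq^*_s\cdot\dd B_s\geq\gamma(|B_t|-1-dT/2)$, which gives the lower bound.

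For the upper bound, fix $t$. The bridge $b_s:=B_s-\frac stB_t$, $s\leq t$, is independent of $B_t$. By It\^o's theorem on the enlargement of the Brownian filtration \cite[Chapter VI]{Pr}, the process
$$
W_s:=B_s-\int_0^s\frac{B_t-B_r}{t-r}\,\dd r=B_s-\int_0^s\Big(\frac{B_t}{t}-\frac{b_r}{t-r}\Big)\dd r,\qquad s\leq t,
$$
is a Brownian motion in the filtration enlarged by $\sigma(B_t)$. The stochastic integral of the bounded process $q$ with respect to $B$ is the same in both filtrations. Hence
$$
D^q_t\leq\exp\Big(\int_0^tq_s\cdot\dd W_s+\gamma|B_t|+\gamma\Lambda\Big),\qquad\Lambda:=\int_0^t\frac{|b_s|}{t-s}\,\dd s.
$$
The conditional Cauchy--Schwarz inequality gives $\E[D^q_t|B_t]\leq e^{\gamma|B_t|}e^{\gamma^2T}\E[e^{2\gamma\Lambda}]^{1/2}$. Now $b_s$ has the law of $\sqrt{s(t-s)/t}\,N$, where $N$ is a standard Gaussian vector. Jensen's inequality for the probability measure $\dd s/(2\sqrt{t(t-s)})$ on $(0,t)$ yields $\E[e^{2\gamma\Lambda}]\leq\E[e^{4\gamma\sqrt T|N|}]<+\infty$.
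\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Assertion (i) follows from Lemma \ref{lem:density}, since $\E^q[\eta]=\E[D^q_T|\xi|]+\int_0^T\E[D^q_tf_t]\dd t$.

For (ii), write $\mu:=\gamma\sqrt T$. Suppose that $\eta\geq0$ and $\psi(\eta,\mu)\in L^1$. Let $Y^n$ be the first component of the solution of BSDE$(\eta\wedge n,\gamma|z|)$ in $\s^2\times\mcal^2$. The a priori estimate \cite[Proposition 2.5]{FH} gives $Y^n_0\leq C\,\E[\psi(\eta\wedge n,\mu)]+C$, with $C$ independent of $n$. As in \eqref{eq:U}, $\E^q[\eta\wedge n]\leq Y^n_0$. Letting $n\to\infty$ gives \eqref{eq:I}.

Conversely, let $G:=B^1_T/\sqrt T$, and let $\varphi$ be a nondecreasing function such that $\eta:=\varphi(G)$ has law $\nu$. Assume that $\eta$ satisfies \eqref{eq:I}. The choices $q=0$ and $q=(\gamma,0,\dots,0)$ show that $\eta$ and $\eta e^{\mu G}$ are integrable. For $x\geq0$,
$$
1+\E[\eta]\geq(1+\varphi(x))\,\p(G\geq x)\geq(1+\varphi(x))\,\frac{e^{-(x+1)^2/2}}{\sqrt{2\pi}}.
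$$
Thus $\sqrt{2\log(1+\varphi(x))}\leq x+c$ for some constant $c$. It follows that
$$
\psi(\eta,\mu)\leq\psi(\varphi(0),\mu)+e^{\mu c}\,\eta\,e^{\mu G}\in L^1.
$$

In (iii), the necessity follows by taking $q=0$. For the sufficiency, $|B_T|$ has no atoms, so there is a nonincreasing function $\varphi$ on $(0,+\infty)$ such that $\eta:=\varphi(|B_T|)$ has law $\nu$. Then
$$
\E[\eta e^{\gamma|B_T|}]\leq e^\gamma\E[\eta]+\varphi(1)\,\E[e^{\gamma|B_T|}]<+\infty,
$$
and (i) applies.
\end{proof}

\begin{rmk}
The main theorem of \cite{FH} extends to systems, together with its estimate. Indeed, assume (H1) or (H2), and $\psi(\eta,\gamma\sqrt T)\in L^1$. Then \eqref{eq:I} holds. Theorem 2.1 of \cite{FH} gives a solution $U'$ of the scalar BSDE$(\eta,\gamma|z|)$ such that
$$
\psi(|U'_t|,\gamma\sqrt t)\leq C\,\E[\psi(\eta,\gamma\sqrt T)|\F_t]+C,\qquad t\in\T.
$$
By Remark \ref{rmk:local}, $U'\in\D$, so $U'$ is the process $U$ of \eqref{eq:U}. Every solution $Y\in\D$ of BSDE$(\xi,g)$ satisfies $|Y|\leq e^{aT}U$, and $\psi(cx,\mu)\leq\psi(c,\mu)\psi(x,\mu)$ for $c\geq1$. Hence $Y$ satisfies the same estimate with another constant, and $\psi(|Y_t|,\gamma\sqrt t)$ is of class (D). Under (H2), it is the only solution with this property, again by Remark \ref{rmk:local}.
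\end{rmk}

\end{document}
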